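\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\Sol}{Sol}

\title{Interval maps and peak algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Petersen's product formulas for the Eulerian peak algebras of the symmetric group and the hyperoctahedral group. To a piecewise linear map of the unit interval we attach the sum of the permutations it induces on the preimages of a fixed finite set. Composition of maps becomes multiplication in the group algebra, and the formulas say that a composite of zigzags is a zigzag. A single count by parities shows that the coefficients depend only on the number of peaks. No posets, quasisymmetric expansions or probability are used. With weights, the argument also gives the type A algebras spanned by peak set classes. We show by example that their proposed type B analogue is not closed under multiplication.
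\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to explain, with as little machinery as possible, why sums of permutations with the same number of peaks span commutative algebras, and how these algebras multiply with one another.

The subject begins with descents. Fix $n\geq 1$, write $\pi\in\mathfrak{S}_n$ as $(\pi(1),\ldots,\pi(n))$, and multiply by the rule $(\sigma\tau)(i)=\sigma(\tau(i))$. A \emph{descent} of $\pi$ is an index $1\leq i<n$ with $\pi(i)>\pi(i+1)$, and $\des(\pi)$ counts the descents. Solomon \cite{Solomon} proved that the sums of permutations with a common descent set span a subalgebra $\Sol(A_{n-1})$ of $\mathbb{Q}[\mathfrak{S}_n]$. Grouping by the number of descents gives the commutative Eulerian descent algebra \cite{Gessel, Loday}.

Now put $\pi(0)=\pi(n+1)=0$, and call $i$ a \emph{peak} if $\pi(i-1)<\pi(i)>\pi(i+1)$. The \emph{interior}, \emph{left}, \emph{right} and \emph{exterior} peaks are those with $1<i<n$, $1\leq i<n$, $1<i\leq n$ and $1\leq i\leq n$, respectively. Their numbers are $\pk(\pi)$, $\pk^{(\ell)}(\pi)$, $\pk^{(r)}(\pi)$ and $\overline{\pk}(\pi)$, and the first two peak sets are written $\Pk(\pi)$ and $\Pk^{(\ell)}(\pi)$. For $\pi=(3,1,5,4,2)$, for instance, $\Pk(\pi)=\{3\}$ and $\Pk^{(\ell)}(\pi)=\{1,3\}$.

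Stembridge \cite{Stembridge} linked interior peaks to enriched $P$-partitions. Nyman \cite{Nyman} showed that interior peak sets give an algebra (possibly without the identity permutation). Aguiar, Bergeron and Nyman \cite{ABN} treated left peaks and obtained the commutative peak algebras from the type B descent algebra. The main results of Petersen \cite{Petersen} describe the commutative algebras through identities of the form $\rho(x)\rho(y)=\rho(xy)$, where $\rho$ is built from enriched order polynomials. There are eighteen such identities in type A and one in type B. His proof sorts bipartite $P$-partitions into cases indexed by zig-zag posets and passes to linear extensions. The dependence on peaks is read from expansions of quasisymmetric functions. See \cite{FP} for a later account within the same theory.

The work closest to ours is that of Diaconis, Fulman and Holmes \cite[Section 4]{DFH}. They shuffle cards by applying a piecewise linear map to random points, and they outline a proof that composing maps convolves the shuffles. At integer arguments this contains the type A identities, once shuffle probabilities are identified with order polynomials. The idea of composing interval maps is thus not ours; it goes back to Bayer and Diaconis \cite{BD}, and see also Lalley \cite{Lalley}. In that approach one must still show that two maps applied to the same random points give independent shuffles. The dependence on peaks in \cite{DFH} again comes from Stembridge's expansion.

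We simplify both halves of the argument. First, we fix the \emph{image} points and sum over their preimages. The product rule then becomes a regrouping of a finite sum, with no independence to check. The terms of the sum are visibly the enriched partitions, and signed permutations are covered by the same words. Second, we count these terms directly. One lemma gives the generating functions for all five kinds of enriched order polynomial, in place of the monomial and fundamental expansions of \cite{Stembridge, Petersen}.

Section \ref{sec:maps} sets up the product rule and applies it to descents. Section \ref{sec:results} states Petersen's theorems, section \ref{sec:count} computes the order polynomials, and section \ref{sec:proofs} proves the theorems. Section \ref{sec:sets}, on which the earlier sections do not depend, treats peak sets and corrects one assertion of \cite{Petersen}. Theorem numbers in \cite{Petersen} refer to the arXiv text. No result of the cited papers is used in our proofs.

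\section{Interval maps and the Eulerian descent algebra}\label{sec:maps}

\subsection{Type A}

\begin{defn}
An \emph{$m$-fold map} is a function $f:[0,1]\to[0,1]$ that sends each interval $L_j=(\frac{j}{m},\frac{j+1}{m})$, $0\leq j<m$, linearly onto $(0,1)$, and sends each point $\frac{j}{m}$, $0\leq j\leq m$, to $0$ or $1$. The $L_j$ are the \emph{laps} of $f$.
\end{defn}

The composite of an $m$-fold map and an $l$-fold map is an $ml$-fold map. Let $Y=\{y_1<\cdots<y_n\}$ and $U=\{u_1<\cdots<u_n\}$ be subsets of $(0,1)$. If $f(Y)=U$, define $f_Y\in\mathfrak{S}_n$ by $f(y_i)=u_{f_Y(i)}$. Fixing $U$ and summing over all such $n$-element sets $Y$, put
\[ S(f):=\sum_{Y:\,f(Y)=U} f_Y. \]
For example, let $n=3$ and $f(t)=|2t-1|$. From left to right, the six points of $f^{-1}(U)$ have values $u_3,u_2,u_1,u_1,u_2,u_3$. Choosing one point with each value gives
\[ S(f)=2\bigl[(1,2,3)+(2,1,3)+(3,1,2)+(3,2,1)\bigr]. \]

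Let $d_i=1$ if $\pi(i)>\pi(i+1)$ and $d_i=0$ otherwise. In type A this defines $d_i$ for $1\leq i<n$.

\begin{lem}\label{lem:coef}
The coefficient of $\pi$ in $S(f)$ is the number of sequences $0\leq j_1\leq\cdots\leq j_n<m$ such that
\begin{equation}\label{eq:laps}
j_i=j_{i+1}\ \Longrightarrow\ f \text{ is increasing on $L_{j_i}$ if $d_i=0$, decreasing if $d_i=1$.}
\end{equation}
In particular, $S(f)$ does not depend on $U$.
\end{lem}

\begin{proof}
We are counting tuples $y_1<\cdots<y_n$ with $f(y_i)=u_{\pi(i)}$. Each lap contains exactly one preimage of $u_{\pi(i)}$, so choosing $y_i$ means choosing its lap $L_{j_i}$. We have $y_i<y_{i+1}$ exactly when $j_i\leq j_{i+1}$ and \eqref{eq:laps} holds.
\end{proof}

\begin{lem}\label{lem:chain}
For any $m$-fold map $f$ and $l$-fold map $g$, we have $S(f\circ g)=S(f)S(g)$.
\end{lem}

\begin{proof}
If $f(g(Y))=U$, then $V=g(Y)$ is an $n$-element subset of $(0,1)$ and $(f\circ g)_Y=f_V\,g_Y$. Hence
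\[ S(f\circ g)=\sum_{V:\,f(V)=U} f_V\sum_{Y:\,g(Y)=V}g_Y. \]
By Lemma \ref{lem:coef}, the inner sum is $S(g)$ for every $V$.
\end{proof}

As a first application, take the sawtooth $D_l(t)=lt-\lfloor lt\rfloor$. All its laps are increasing, so Lemma \ref{lem:coef} counts the weakly increasing sequences that increase strictly at descents. Thus $S(D_l)=\phi(l)$, where
\[ \phi(x):=\sum_{\pi\in\mathfrak{S}_n}\binom{x+n-1-\des(\pi)}{n}\pi. \]
Since $D_m\circ D_l=D_{ml}$, we get $\phi(m)\phi(l)=\phi(ml)$. Polynomials in $x$ and $y$ that agree on a product of two infinite sets are equal, so this is Gessel's identity $\phi(x)\phi(y)=\phi(xy)$ \cite{Gessel}.

\subsection{Type B}

The group $\mathfrak{B}_n$ consists of the permutations $\pi$ of $\{-n,\ldots,n\}$ with $\pi(-i)=-\pi(i)$. Here $\pi(0)=0$, and $d_i$ is defined for $0\leq i<n$.

Call an $m$-fold map \emph{symmetric} if $f(1-t)=1-f(t)$. Then $f(\frac12)=\frac12$, so $m$ is odd and $\frac12$ lies in the lap of index $j_0=(m-1)/2$. For symmetric $f$, define $S_B(f)\in\mathbb{Q}[\mathfrak{B}_n]$ in the same way as $S(f)$, but using sets $\{y_{-n}<\cdots<y_n\}$ and $\{u_{-n}<\cdots<u_n\}$ that are invariant under $t\mapsto 1-t$.

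The coefficient of $\pi$ now counts the tuples $\frac12=y_0<y_1<\cdots<y_n$ with $f(y_i)=u_{\pi(i)}$. As in Lemma \ref{lem:coef}, it is the number of sequences $j_0\leq j_1\leq\cdots\leq j_n<m$ satisfying \eqref{eq:laps} for $0\leq i<n$. Symmetric maps send invariant sets to invariant sets, so the proof of Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:chainB}
S_B(f\circ g)=S_B(f)S_B(g).
\end{equation}

\section{Commutative peak algebras}\label{sec:results}

\subsection{Type A}

Enriched partitions take values in the ordered set $0<-1<1<-2<2<\cdots$. We rename its elements $0,1,2,3,4,\ldots$, so that the negative letters become the odd numbers. An \emph{enriched $\pi$-partition}, listed in the order $\pi(1),\ldots,\pi(n)$, is then a sequence $j_1\leq\cdots\leq j_n$ such that
\begin{equation}\label{eq:enr}
j_i=j_{i+1}\ \Longrightarrow\ j_i\equiv d_i \pmod 2.
\end{equation}
Let $N(\pi;a,m)$ count those with all entries in $\{a,a+1,\ldots,a+m-1\}$.

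It is convenient to index the four kinds of peak by the four maps $\alpha:\{0,1\}\to\{0,1\}$. Say that a positive integer $m$ \emph{fits} $\alpha$ if $m\equiv\alpha(1)-\alpha(0)\pmod 2$. The \emph{structure polynomial} $\rho_\alpha(x)$ is determined by
\[ \rho_\alpha(m)=\sum_{\pi\in\mathfrak{S}_n}N(\pi;\alpha(0),m)\,\pi \qquad\text{for all $m$ that fit $\alpha$.} \]
Proposition \ref{prp:omega} shows that there is such a polynomial. Table \ref{tab} gives the notation of \cite{Petersen} for these objects. Its last column is used in section \ref{sec:count}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|c}
peaks & $(\alpha(0),\alpha(1))$ & $m$ & $N(\pi;\alpha(0),m)$ & $\rho_\alpha$ & $c$\\ \hline
left & $(0,1)$ & $2k+1$ & $\Omega^{(\ell)}(\pi;k)$ & $\rho^{(\ell)}$ & $2\pk^{(\ell)}(\pi)$\\
right & $(1,0)$ & $2k+1$ & $\Omega^{(r)}(\pi;k)$ & $\rho^{(r)}$ & $2\pk^{(r)}(\pi)$\\
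interior & $(1,1)$ & $2k$ & $\Omega'(\pi;k)$ & $\rho$ & $2\pk(\pi)+1$\\
exterior & $(0,0)$ & $2k$ & $\overline{\Omega}{}'(\pi;k)$ & $\overline{\rho}$ & $2\,\overline{\pk}(\pi)-1$
\end{tabular}
\vspace{.3cm}
\caption{The four structure polynomials of type A.\label{tab}}
\end{table}

\begin{thm}[Petersen {\cite[Theorems 3.1, 3.3, 3.5, 3.7]{Petersen}}]\label{thm:A}
The following identities hold in $\mathbb{Q}[\mathfrak{S}_n][x,y]$:
\begin{align}
\rho_\alpha(x)\rho_\beta(y)&=\rho_{\alpha\circ\beta}(xy) &&\text{for all $\alpha$ and $\beta$,}\label{eq:A1}\\
\rho_\alpha(x)\phi(y)&=\rho_\alpha(xy) &&\text{for constant $\alpha$.}\label{eq:A2}
\end{align}
\end{thm}

The sixteen cases of \eqref{eq:A1} are the identities in the first three theorems cited, and the two cases of \eqref{eq:A2} are the fourth. Write $\rho_\alpha(x)=\sum_i e_{\alpha,i}x^i$. Comparing coefficients in \eqref{eq:A1} gives the multiplication table
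\begin{equation}\label{eq:table}
e_{\alpha,i}\,e_{\beta,j}=\delta_{ij}\,e_{\alpha\circ\beta,i}.
\end{equation}

\begin{cor}\label{cor:A}
The sums of permutations with a common number of interior peaks span a commutative algebra of dimension $\lfloor\frac{n+1}{2}\rfloor$. So do those for exterior peaks. Those for left peaks span a commutative algebra of dimension $\lfloor\frac n2\rfloor+1$. In each case the nonzero coefficients of the structure polynomial are a basis of orthogonal idempotents.
\end{cor}

By \eqref{eq:table}, the sum of the left and interior algebras is also commutative, and the interior algebra is an ideal in it.

\subsection{Type B}

For $\pi\in\mathfrak{B}_n$, let $\pk_B(\pi)$ be the number of peaks $i$ with $1\leq i<n$. Let $\varsigma(\pi)=d_0$, which is $1$ if $\pi(1)<0$ and $0$ otherwise. With the letters renamed as above, the \emph{type B enriched order polynomial} $\Omega'_B(\pi;k)$ counts the sequences $0=j_0\leq j_1\leq\cdots\leq j_n\leq 2k$ that satisfy \eqref{eq:enr} for $0\leq i<n$. Put
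\[ \rho_B(x):=\sum_{\pi\in\mathfrak{B}_n}\Omega'_B(\pi;(x-1)/4)\,\pi. \]

\begin{thm}[Petersen {\cite[Theorem 3.8]{Petersen}}]\label{thm:B}
In $\mathbb{Q}[\mathfrak{B}_n][x,y]$ we have $\rho_B(x)\rho_B(y)=\rho_B(xy)$.
\end{thm}

\begin{cor}\label{cor:B}
The sums of signed permutations with common values of $\pk_B$ and $\varsigma$ span a commutative algebra of dimension $n+1$. The coefficients of $\rho_B(x)$ are a basis of orthogonal idempotents.
\end{cor}

\section{Enriched order polynomials}\label{sec:count}

For $0\leq c\leq n$, define
\[ G_c(s):=\frac{(2s)^c(1+s^2)^{n-c}}{(1-s^2)^{n+1}},\qquad
\omega_c(x):=2^c\sum_{h=0}^{n-c}\binom{n-c}{h}\binom{n-h+\frac{x-1-c}{2}}{n}. \]
The coefficient of $s^{2q}$ in $(1-s^2)^{-n-1}$ is $\binom{n+q}{n}$ for every integer $q\geq -n$. Hence
\begin{equation}\label{eq:omega}
[s^{m-1}]\,G_c(s)=\omega_c(m)\qquad\text{whenever $m\geq0$ and $m+c$ is odd.}
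\end{equation}

The next lemma is in the spirit of the sign-changing argument for the type B Eulerian polynomials \cite[Chapter 13]{PetersenBook}.

\begin{lem}\label{lem:count}
Let $d_0d_1\cdots d_n$ be a word in $\{0,1\}$ with exactly $c$ indices $i$ such that $d_{i-1}\neq d_i$, and fix $j_0\in\{0,1\}$. Then
\[ \sum s^{\,j_{n+1}-j_0}=s^{|j_0-d_0|}\,G_c(s), \]
where the sum is over all integer sequences $j_0\leq j_1\leq\cdots\leq j_{n+1}$ that satisfy \eqref{eq:enr} for $0\leq i\leq n$ and have $j_{n+1}\equiv d_n\pmod 2$.
\end{lem}

\begin{proof}
First choose the parity $p_i\in\{0,1\}$ of each $j_i$, with $p_0=j_0$ and $p_{n+1}=d_n$. The $n+1$ differences $j_{i+1}-j_i$ can then be chosen independently. The allowed values are $0,2,4,\ldots$ if both of $p_i,p_{i+1}$ equal $d_i$; they are $1,3,5,\ldots$ if exactly one does; and they are $2,4,6,\ldots$ if neither does. So the $i$th difference contributes $s^{|p_i-d_i|+|p_{i+1}-d_i|}/(1-s^2)$. Multiplying, and summing over $p_1,\ldots,p_n$, we get
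\[ \frac{s^{|j_0-d_0|}}{(1-s^2)^{n+1}}\prod_{i=1}^n\ \sum_{p\in\{0,1\}}s^{|p-d_{i-1}|+|p-d_i|}. \]
The $i$th factor is $2s$ if $d_{i-1}\neq d_i$, and $1+s^2$ otherwise.
\end{proof}

\begin{prp}\label{prp:omega}
\begin{enumerate}
\item If $\pi\in\mathfrak{S}_n$ and $m$ fits $\alpha$, then $N(\pi;\alpha(0),m)=\omega_c(m)$, with $c$ as in Table \ref{tab}.
\item If $\pi\in\mathfrak{B}_n$ and $k\geq0$, then $\Omega'_B(\pi;k)=\omega_c(2k+1-\varsigma(\pi))$, with $c=2\pk_B(\pi)+\varsigma(\pi)$.
\end{enumerate}
\end{prp}

\begin{proof}
For (1), extend the word $d_1\cdots d_{n-1}$ by $d_0=\alpha(0)$ and $d_n=1-\alpha(1)$, and set $j_0=\alpha(0)$ and $j_{n+1}=\alpha(0)+m-1$. Then $j_0\equiv d_0$ and $j_{n+1}\equiv d_n$, so \eqref{eq:enr} is automatic for $i=0$ and $i=n$. Lemma \ref{lem:count} gives $N(\pi;\alpha(0),m)=[s^{m-1}]G_c$. For (2), set $d_n=0$, $j_0=0$ and $j_{n+1}=2k$. The lemma gives $\Omega'_B(\pi;k)=[s^{2k}]\,s^{\varsigma(\pi)}G_c$.

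In every case the peaks of the relevant kind are the indices $i$ with $d_{i-1}d_i=01$. The factors $01$ and $10$ alternate along the word, so $c$ is twice the number of peaks plus $d_0-d_n$. Now apply \eqref{eq:omega}.
\end{proof}

With $t=s^2$, these are the generating functions of \cite[Theorem 4.1]{Stembridge} and \cite[Theorems 4.6, 4.12]{Petersen}. Reciprocity can also be read off: replacing $h$ by $n-c-h$ and using $\binom{u}{n}=(-1)^n\binom{n-1-u}{n}$ gives $\omega_c(-x)=(-1)^n\omega_c(x)$. So $\rho_\alpha(x)$ involves only powers $x^i$ with $i\leq n$ and $i\equiv n\pmod 2$. For constant $\alpha$ it has no constant term, by \eqref{eq:omega} with $m=0$.

\section{Proofs}\label{sec:proofs}

A \emph{zigzag} is a continuous $m$-fold map. Its laps go up and down alternately, so it is determined by $m$ and its value at $0$. Thus for each $m$ that fits $\alpha$ there is exactly one $m$-fold zigzag $T_{\alpha,m}$ that restricts to $\alpha$ on $\{0,1\}$, and every zigzag has this form.

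\begin{proof}[Proof of Theorem \ref{thm:A}]
The map $T_{\alpha,m}$ is increasing on $L_j$ exactly when $j+\alpha(0)$ is even. Adding $\alpha(0)$ to every lap index turns \eqref{eq:laps} into \eqref{eq:enr}, so
\[ S(T_{\alpha,m})=\rho_\alpha(m). \]
Let $l$ fit $\beta$. The composite $T_{\alpha,m}\circ T_{\beta,l}$ is an $ml$-fold zigzag that restricts to $\alpha\circ\beta$, so it is $T_{\alpha\circ\beta,ml}$. Lemma \ref{lem:chain} gives $\rho_\alpha(m)\rho_\beta(l)=\rho_{\alpha\circ\beta}(ml)$, and \eqref{eq:A1} follows.

Now let $\alpha$ be constant and $l\geq1$ arbitrary. The sawtooth $D_l$ only jumps between $0$ and $1$, where $T_{\alpha,m}$ has equal values. Hence $T_{\alpha,m}\circ D_l$ is continuous, and so equals $T_{\alpha,ml}$. Lemma \ref{lem:chain} gives $\rho_\alpha(m)\phi(l)=\rho_\alpha(ml)$, and \eqref{eq:A2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $m=4k+1$, and let $T_m$ be the $m$-fold zigzag that fixes $0$ and $1$. It is symmetric, because $1-T_m(1-t)$ is a zigzag with the same description. Its middle lap has the even index $2k$. Subtracting $2k$ from every lap index turns \eqref{eq:laps} into \eqref{eq:enr}, so $S_B(T_m)=\rho_B(m)$. Since $T_m\circ T_l=T_{ml}$, equation \eqref{eq:chainB} gives $\rho_B(m)\rho_B(l)=\rho_B(ml)$ for all positive $m,l\equiv1\pmod 4$. The theorem follows.
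\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:A} and \ref{cor:B}]
The left, interior and exterior cases are those with $\alpha\circ\alpha=\alpha$. In these cases and in type B, the theorems say that the coefficients of the structure polynomial are orthogonal idempotents.

Let $E_c$ be the sum of the permutations with a given value of $c$. These are the sums named in the corollaries. By Proposition \ref{prp:omega}, the structure polynomial is a combination of the $E_c$ with scalar polynomial coefficients. These scalar polynomials are linearly independent, because their generating functions, $G_c$ in type A and $s^{\varsigma}G_c$ in type B, vanish at $s=\sqrt{-1}$ to the distinct orders $n-c$. Hence the coefficients of the structure polynomial span the same space as the $E_c$, and the nonzero ones form a basis.

Finally, every set of positions is a descent set. So $c$ takes all odd values in $[0,n]$ for interior and exterior peaks, all even values for left peaks, and all values in type B. This gives the dimensions.
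\end{proof}

\section{Quasisymmetric functions and peak algebras}\label{sec:sets}

\subsection{Generating functions}

Give each lap of $f$ a weight, and write $w_f(t)$ for the weight of the lap containing $t$. In the definition of $S(f)$, multiply the term $f_Y$ by $\prod_{y\in Y}w_f(y)$. In Lemma \ref{lem:coef}, each sequence is then counted with the product of the weights of its laps, so $S(f)$ is still independent of $U$. Lemma \ref{lem:chain} holds with the same proof if we weight $f\circ g$ by
\[ w_{f\circ g}(t)=w_f(g(t))\,w_g(t). \]

Call a weighted zigzag \emph{balanced} if $f(1)=1$ and any two laps that meet at a zero of $f$ have equal weights. This means that the letter $j$ of \eqref{eq:enr} has a weight of the form $z_{\lceil j/2\rceil}$. The coefficient of $\pi$ in $S(f)$ is then, by definition, the generating function $\Delta^{(\ell)}(\pi)$ of \cite{Petersen} if $f(0)=0$, and $\Delta(\pi)$ if $f(0)=1$, in finitely many variables. For a weighted sawtooth it is Gessel's $\Gamma(\pi)$. The laps of a composite form the product alphabet. So the weighted Lemma \ref{lem:chain} is the set of bipartite identities in \cite[Theorems 6.8, 6.9, 6.11, 6.12]{Petersen}.

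\subsection{Peak set algebras of type A}

Let $\mathfrak{P}^{(\ell)}_n$ and $\mathfrak{P}_n$ be spanned by the sums of permutations with a common left, respectively interior, peak set.

\begin{thm}[\cite{Nyman, ABN, Schocker, Petersen}]
The space $\mathfrak{P}^{(\ell)}_n$ is an algebra, $\mathfrak{P}_n$ is an ideal in it, and $\mathfrak{P}_n\cdot\Sol(A_{n-1})\subseteq\mathfrak{P}_n$.
\end{thm}

\begin{proof}
We claim that, as the weights range over $\mathbb{Q}$, the elements $S(f)$ for balanced $f$ span $\mathfrak{P}^{(\ell)}_n$, and those with $f(0)=1$ span $\mathfrak{P}_n$. Each span is also spanned by the coefficients of the monomials $z_0^{n_0}\cdots z_k^{n_k}$, which we compute by Stembridge's method \cite[Proposition 2.2]{Stembridge}.

Cut $\pi$ into consecutive blocks of lengths $n_0,\ldots,n_k$. Block $0$ must be increasing. Each nonempty later block must be split into a decreasing piece followed by an increasing piece. This is impossible if the block has an interior peak. Otherwise it can be done in two ways, since the smallest entry may join either piece. So the coefficient is $2^{|A|}b_A$, where $A+1$ is the set of starting positions of the nonempty later blocks and
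\[ b_A:=\sum_{\Pk^{(\ell)}(\pi)\subseteq A\cup(A+1)}\pi. \]
Every $A\subseteq\{0,\ldots,n-1\}$ occurs. When $f(0)=1$ we get exactly the sets containing $0$, and for these $\Pk^{(\ell)}$ may be replaced by $\Pk$.

Given a left peak set $I$, take $A=I-1$; given an interior peak set $I$, take $A=\{0\}\cup(I-1)$. Peaks are never adjacent, so $b_A$ is the class sum of $I$ plus class sums of peak sets whose elements have a smaller total. The claim follows by induction on this total. For weighted sawtooth maps the monomial coefficients are the sums of all $\pi$ with descent set inside a given set, and these span $\Sol(A_{n-1})$.

Now let $f$ and $g$ be balanced, and let $t\in(0,1)$ be a zero of $f\circ g$. Then $g(t)$ is a zero of $f$, so $g(t)\neq1$. Hence neither $w_g$ nor $w_f\circ g$ changes across $t$, and $f\circ g$ is balanced. Moreover, $f(g(0))=1$ if $f(0)=1$ or $g(0)=1$. Finally, if $f$ is balanced with $f(0)=1$ and $g$ is a weighted sawtooth, then the zeros of the zigzag $f\circ g$ lie inside laps of $g$. So $f\circ g$ is again balanced, with value $1$ at $0$. The weighted Lemma \ref{lem:chain} now gives all three assertions.
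\end{proof}

Comparing coefficients of $\pi$ shows that the structure constants in the bases of class sums count the factorizations $\pi=\sigma\tau$ with prescribed peak sets, as in \cite{BH, Petersen}.

\subsection{A subalgebra that does not exist}

Equation \eqref{eq:chainB} also holds with weights invariant under $t\mapsto1-t$, the product of weights being taken over $y_1,\ldots,y_n$. This gives \cite[Theorem 6.10]{Petersen}, provided its left side is read as a sum over the product alphabet. It is inferred there that the sums of signed permutations with a common peak set and a common sign of $\pi(1)$ span an algebra $\mathfrak{P}_{B,n}$. But the weights of a composite need not pair off as those of its factors do, and the inference fails. We have not seen this noted before. It does not affect Theorem \ref{thm:B} or Corollary \ref{cor:B}.

\begin{prp}
The space $\mathfrak{P}_{B,3}$ is not closed under multiplication.
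\end{prp}

\begin{proof}
Let $v^+$ and $v^-$ be the sums of the elements of $\mathfrak{B}_3$ with peak set $\{2\}$ and with positive, respectively negative, first entry. The elements $\pi=(-1,-2,-3)$ and $\pi'=(-1,-2,3)$ both begin with a negative entry and have no peaks. They therefore have equal coefficients in every element of $\mathfrak{P}_{B,3}$. The first column below lists the five terms $\sigma$ of $v^+$, and a star marks a term of $v^-$.
\[
\begin{array}{l|l|l}
\sigma & \sigma^{-1}\pi & \sigma^{-1}\pi'\\ \hline
(1,2,-3) & (-1,-2,3) & (-1,-2,-3)\\
(1,3,2) & (-1,-3,-2) & (-1,-3,2)\\
(1,3,-2) & (-1,3,-2)^{*} & (-1,3,2)^{*}\\
(2,3,1) & (-3,-1,-2)^{*} & (-3,-1,2)\\
(2,3,-1) & (3,-1,-2) & (3,-1,2)
\end{array}
\]
In $v^+v^-$, the coefficient of $\pi$ is $2$ and that of $\pi'$ is $1$.
\end{proof}

\end{document}
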